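\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\M{\mathbf M}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\fB{\mathfrak B}
\def\sB{\mathscr B}
\def\1{{\bf 1}}
\def\pmod #1{\ ({\rm{mod}}\ #1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Ergodic recurrence and prime gaps]{Sharp bounded gaps between primes in sets of ergodic recurrence}
\author{Claude}
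\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\cX,\sB,\mu,T)$ be a measure-preserving probability system, $A\in\sB$ and $\epsilon>0$. Pan proved that the primes $p$ with
$\mu(A\cap T^{-(p-1)}A)\geq\mu(A)^2-\epsilon$
contain infinitely many clusters $p_0<\cdots<p_m$ of bounded diameter, the bound depending on the system. We show that in every system one can take
$$
p_m-p_0\ll_\eta e^{(4+\eta)m}L^{1+\frac{\log 2+\eta}{\log\log L}},\qquad L=3+\frac{\mu(A)(1-\mu(A))}{\epsilon},
$$
for any $\eta>0$, and that the constant $\log 2$ is best possible. We also answer Pan's question on triple and quadruple intersections in ergodic systems, again with a bound that does not depend on the system or on the set.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\cX,\sB,\mu,T)$ be a measure-preserving probability system, $A\in\sB$ and $\epsilon>0$. By Khintchine's recurrence theorem \cite{Kh}, every sufficiently long interval contains an $n$ with $\mu(A\cap T^{-n}A)\geq\mu(A)^2-\epsilon$. For invertible ergodic $T$, Bergelson, Host and Kra \cite{BHK} proved the same for the inequality
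\begin{equation}\label{large}
\mu(A\cap T^{-n}A\cap\cdots\cap T^{-jn}A)\geq\mu(A)^{j+1}-\epsilon
\end{equation}
with $j=2,3$. They also showed that (\ref{large}) may have no solution $n\geq1$ if $j\geq4$, or if $j\geq 2$ and $T$ is not ergodic.

In number theory, Zhang \cite{Zh} established bounded gaps between primes. Maynard \cite{May} and Tao then found $m+1$ primes in infinitely many intervals of length $e^{(4+o(1))m}$. Pan \cite{Pan} brought the two subjects together. Write
$$
\Lambda^{(j)}_{A,\epsilon}=\{p\text{ prime}:\ (\ref{large})\text{ holds for }n=p-1\},\qquad \Lambda_{A,\epsilon}=\Lambda^{(1)}_{A,\epsilon}.
$$
For invertible $T$, he proved that $\Lambda_{A,\epsilon}$ contains infinitely many strings of consecutive primes $p_0<\cdots<p_m$ with $p_m-p_0$ bounded. His bound involves the Kronecker factors of the ergodic components, so it varies with the system. It is also at least exponential in $m/\epsilon$, because of the size of the tuples that are sifted. He asked whether the result extends to $\Lambda^{(2)}_{A,\epsilon}$ and $\Lambda^{(3)}_{A,\epsilon}$.

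Our first theorem gives one bound for all systems, and this bound is almost linear in $1/\epsilon$.

\begin{theorem}\label{T1}
Let $(\cX,\sB,\mu,T)$ be any measure-preserving probability system, $A\in\sB$ and $\epsilon,\eta>0$. Put
\begin{equation}\label{defL}
L=3+\frac{\mu(A)(1-\mu(A))}{\epsilon}.
\end{equation}
For every $m\geq1$ and all sufficiently large $N$, there are consecutive primes $p_0<\cdots<p_m$ in $[N,3N]$, all belonging to $\Lambda_{A,\epsilon}$, such that
\begin{equation}\label{gap}
p_m-p_0\ll_\eta e^{(4+\eta)m}L^{1+\frac{\log 2+\eta}{\log\log L}}.
\end{equation}
\end{theorem}

Rotations of cyclic groups suggest that the truth might be $O_m(L)$. This is false, and the constant $\log2$ cannot be lowered. If $\epsilon\geq\min\{\mu(A),1-\mu(A)\}^2$, then every prime lies in $\Lambda_{A,\epsilon}$. The next theorem covers the rest of the range.

\begin{theorem}\label{T2}
Let $\eta>0$, $0<\delta<1$ and $0<\epsilon<\min\{\delta,1-\delta\}^2$. Suppose that $L=3+\delta(1-\delta)/\epsilon$ is large in terms of $\eta$. Then there are an invertible system, a set $A$ with $\mu(A)=\delta$, and an integer
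$$
Q\geq L^{1+\frac{\log 2-\eta}{\log\log L}}
$$
such that every $p\in\Lambda_{A,\epsilon}$ with $p\nmid Q$ satisfies $p\equiv1\pmod Q$.
\end{theorem}

Thus, for fixed $m$, the least constant for which Pan's theorem holds in all systems and for all sets is
$$
\frac1\epsilon\exp\bigg((\log2+o(1))\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}\bigg)\qquad(\epsilon\to0).
$$
Furstenberg's correspondence principle \cite{Fu} turns Theorem \ref{T1} into a statement about the upper Banach density $\overline d_B$.

\begin{corollary}
Let $E\subseteq\N$ and $\epsilon,\eta>0$, and define $L$ by (\ref{defL}) with $\overline d_B(E)$ in place of $\mu(A)$. For every $m\geq1$, infinitely many strings of consecutive primes $p_0<\cdots<p_m$ satisfy (\ref{gap}) and
$$
\overline d_B\big(E\cap(E+p_i-1)\big)\geq\overline d_B(E)^2-\epsilon\qquad(0\leq i\leq m).
$$
\end{corollary}

Part (i) of our last theorem answers Pan's question, in a uniform form.

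\begin{theorem}\label{T3}
Let $(\cX,\sB,\mu)$ be a probability space, $A\in\sB$ with $\mu(A)>0$, and $m\geq1$.

{\rm(i)} Let $T$ be an invertible ergodic measure-preserving transformation, $j\in\{2,3\}$ and $\epsilon>0$. For all large $N$, there are consecutive primes $p_0<\cdots<p_m$ in $[N,3N]$, all belonging to $\Lambda^{(j)}_{A,\epsilon}$, with
$p_m-p_0\ll_\epsilon e^{Cm}$.
Here $C$ is an absolute constant.

{\rm(ii)} Let $T_1,\ldots,T_r$ be commuting invertible measure-preserving transformations, and let $q_1,\ldots,q_r\in\Z[x]$ vanish at $0$. For all large $N$, there are consecutive primes $p_0<\cdots<p_m$ in $[N,3N]$ with $p_m-p_0\leq e^{Cm}$ and
$$
\mu\big(A\cap T_1^{-q_1(p_i-1)}A\cap\cdots\cap T_r^{-q_r(p_i-1)}A\big)\geq c\qquad(0\leq i\leq m).
$$
Here $C,c>0$ depend only on $\mu(A)$ and the polynomials.
\end{theorem}

We recall the closest related work. With no condition on gaps, the primes in (i) were found by Donoso, Le, Moreira and Sun \cite{DLMS}, and those in (ii) by Frantzikinakis, Host and Kra \cite{FHK}. Multiple recurrence along shifted Chen primes is proved in \cite{BGLL}. Bounded gaps are known for primes in Beatty sequences \cite{BZ,CPS} and, by Shao and Ter\"av\"ainen \cite{ST}, in certain polynomial Bohr sets. Matom\"aki and Shao \cite{MS} and Bienvenu, Shao and Ter\"av\"ainen \cite{BST} studied Maynard's weights on Bohr sets and their higher order analogues, in order to solve linear equations. The example behind Theorem \ref{T2} is a variant of Ruzsa's construction \cite{Ru} of sets with no difference $p-1$.

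Like Pan, we insert a correlation sequence into Maynard's sieve. However, we insert the product $g(n+h_1)\cdots g(n+h_k)$, where $g(n)>0$ only if $n-1$ is a good return time. Every prime produced by the sieve is then good, so $k$ does not grow with $1/\epsilon$. The weights are analysed in Sections 2 and 3; the latter is needed only for Theorem \ref{T3}. In Section 4 we choose $h_1,\ldots,h_k$ and reduce the problem to a lower bound for the mean of $g$ on integers free of small prime factors. In Section 5 this bound is obtained from a positive definite weight whose local factors at large primes barely exceed $2$, which explains the constant $\log 2$. Section 6 proves Theorem \ref{T3}.

We write $n\sim N$ for $N<n\leq2N$, $e(x)=\exp(2\pi\sqrt{-1}x)$, $\|x\|$ for the distance from $x$ to $\Z$, and $P(z)=\prod_{p\leq z}p$. The function $\varpi(n)$ equals $\log n$ at primes and $0$ elsewhere. The divisor, Euler and M\"obius functions are $\tau(n)$, $\phi(n)$ and $\mu(n)$.

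\section{Maynard's weights and exponential sums}

In Sections 2 and 3 we fix an admissible set $\cH=\{h_1,\ldots,h_k\}$ of $k\geq2$ positive integers, that is, a set which misses a residue class modulo every prime. Let $N\to\infty$ and
$$
\cL=\log N,\qquad w=\log\log\log N,\qquad W=P(w),\qquad B=\frac{\phi(W)}{W}\cL.
$$
Let $\fB$ be the set of classes $b$ modulo $W$ with $(b+h_j,W)=1$ for all $j$. For $b\in\fB$, let $\E_b$ denote the average over $\cP_b=\{n\sim N:\,n\equiv b\pmod W\}$. All estimates are uniform in $b$.

Fix $0<\vartheta<1/4$, and put $\delta=(1-4\vartheta)/100$ and
$$
\Delta=\{t\in[0,\delta]^k:\ t_1+\cdots+t_k\leq\vartheta\}.
$$
Let $F$ be a finite sum of products $F_1(t_1)\cdots F_k(t_k)$ of real functions in $C_c^\infty(\R)$, each product vanishing on $[0,\infty)^k\setminus\Delta$. We assume that the numbers
$$
I=\int_{[0,\infty)^k}(\partial_1\cdots\partial_kF)^2,\qquad
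J_i=\int_{[0,\infty)^{k-1}}\bigg(\int_0^\infty\partial_1\cdots\partial_kF\,dt_i\bigg)^2
$$
are positive. Implied constants in these two sections may depend on $\cH$, $\vartheta$ and $F$. Define
$$
\Omega_n=\bigg(\sum_{\substack{d_j\mid n+h_j,\ (d_j,W)=1\\ 1\leq j\leq k}}\mu(d_1)\cdots\mu(d_k)F\Big(\frac{\log d_1}{\cL},\ldots,\frac{\log d_k}{\cL}\Big)\bigg)^2,
$$
$$
\nu_0(n)=\frac{B^k\Omega_n}{I},\qquad \nu_i(n)=\frac{B^k\varpi(n+h_i)\Omega_n}{J_i\cL}\quad(1\leq i\leq k).
$$
The basic asymptotics of Maynard's sieve \cite[Theorems 19 and 20]{Pol} read
\begin{equation}\label{mean}
\E_b\,\nu_i=1+o(1)\qquad(0\leq i\leq k).
\end{equation}

\begin{proposition}\label{Fourier}
For $0\leq i\leq k$ we have $\E_b(\nu_i(n)-1)e(\alpha n)=o(1)$, uniformly in $\alpha\in\R$.
\end{proposition}

Estimates of this kind were given in \cite{Pan} for $\vartheta=1/1000$. The restriction $t_j\leq\delta$ is what allows us to reach every $\vartheta<1/4$. We first check, with Maynard's choice of function \cite{May}, that this restriction costs nothing.

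\begin{lemma}\label{chooseF}
For any $\eta>0$ and $m\geq1$ there are $k\ll_{\vartheta,\eta}e^{(1/\vartheta+\eta)m}$ and $F$ as above with $J_1+\cdots+J_k>mI$.
\end{lemma}
\begin{proof}
Fix a small $\kappa>0$ and let $k\to\infty$. Let $g(t)=(1+t\log k)^{-1}\1_{[0,Y]}(t)$, where $1+Y\log k=k^{1-\kappa}$. Then
$$
\int g=1-\kappa,\qquad \int g^2=\frac{1+o(1)}{\log k},\qquad \int tg(t)^2dt\leq\frac{1-\kappa}{\log k}.
$$
A random variable with density $g^2/\int g^2$ therefore has mean at most $1-\kappa/2$ and variance at most $Y=o(k)$. By Chebyshev's inequality, a sum of $k-1$ independent copies is at most $k-Y$ with probability $1-o(1)$. The function $G(t)=\1_{\sum t_j\leq\vartheta}\prod_jg(kt_j/\vartheta)$ is supported in $\Delta$. With $G$ in place of $\partial_1\cdots\partial_kF$ we get
$$
J_i/I\geq(1-o(1))(1-\kappa)^2\vartheta k^{-1}\log k.
$$
Now approximate $G$ in $L^2$ by a sum of products of smooth functions supported on boxes inside $\Delta$. Integrate each factor over $[t_j,\infty)$, and cut it off smoothly on the negative axis. This gives $F$.
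\end{proof}

Let $E$ be a large constant. We call $\alpha$ {\it minor} if $|\alpha-a/q|\leq q^{-2}$ for some coprime $a,q$ with $\cL^E<q\leq N\cL^{-E}$. Exponents written $O(1)$ will not depend on $E$. By \cite[Lemma 2.2]{Va},
$\sum_{x\leq X}\min\{N/x,\|\alpha x\|^{-1}\}\ll(N/q+X+q)\cL$ for $X\leq N^2$. So for minor $\alpha$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{Vin}
\sum_{x\leq X}\tau(x)^{O(1)}\min\Big\{\frac Nx,\frac1{\|\alpha x\|}\Big\}\ll N\cL^{O(1)}\Big(\cL^{-E}+\frac XN\Big)^{1/2}.
\end{equation}

The next two lemmas adapt the method of Mikawa \cite{Mi} and Matom\"aki \cite{Mat}, who treated well-factorable weights and a fixed residue class.

\begin{lemma}\label{quad}
Let $\alpha$ be minor, $R,M\geq1/2$ and $Z=N/(R^2M)\gg N^\delta$. Then
$$
\Theta:=\sum_{r\sim R}\sum_{t\sim M}\min\Big\{1,\frac1{Z\|\alpha r^2t\|}\Big\}^2\ll RM\cL^{O(1)-E/16}.
$$
\end{lemma}
\begin{proof}
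If $R\leq\cL^{E/4}$, put $x=r^2t\ll N^{1-\delta}$. Since $Z\ll N/x$, (\ref{Vin}) gives $\Theta\ll Z^{-1}N\cL^{O(1)-E/2}\leq RM\cL^{O(1)-E/4}$.

Let $R>\cL^{E/4}$. The Poisson kernel satisfies
$\sum_{l\in\Z}e^{-|l|/Z}e(l\beta)\asymp Z/(1+Z^2\|\beta\|^2)$.
Separating the terms $l=0$ and $|l|>Z\cL$, and putting $y=|l|t$, we obtain
$$
\Theta\ll\frac{RM}{N^\delta}+\frac1Z\sum_{y\leq Y}\tau(y)\Big|\sum_{r\sim R}e(\alpha yr^2)\Big|,\qquad Y=\frac{2N\cL}{R^2}.
$$
By Weyl differencing,
$$
\sum_{y\leq Y}\Big|\sum_{r\sim R}e(\alpha yr^2)\Big|^2\ll YR+\sum_{x\leq2YR}\tau(x)\min\Big\{R,\frac1{\|\alpha x\|}\Big\}.
$$
Here $R\leq4N\cL/x$, so by (\ref{Vin}) the right side is $\ll N\cL^{O(1)-E/8}$. The Cauchy--Schwarz inequality bounds the sum over $y$ in $\Theta$ by $NR^{-1}\cL^{O(1)-E/16}$. Finally, $N/(RZ)=RM$.
\end{proof}

\begin{lemma}\label{minor}
For each prime $p$ let $\cR(p)$ be a set of at most $k$ nonzero classes modulo $p$. For squarefree $d$ let $\cR(d)$ consist of the classes modulo $d$ which lie in $\cR(p)$ for all $p\mid d$. Let $\cD$ be the set of squarefree $d\leq N^{1/2-2\delta}$ with no prime factor above $N^\delta$. If $E$ is large in terms of $C_0,k,\delta$, then for minor $\alpha$ and any interval $\cI\subseteq[N,3N]$,
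$$
\sum_{d\in\cD}\tau(d)^2\sum_{c\in\cR(d)}\bigg|\sum_{\substack{n\in\cI\\ n\equiv c\pmod d}}\varpi(n)e(\alpha n)\bigg|\ll N\cL^{-C_0}.
$$
\end{lemma}
\begin{proof}
Replacing $\varpi$ by the von Mangoldt function costs $O(N^{1-\delta})$. Apply Vaughan's identity with both parameters equal to $N^{1/4}$. In the type I sums $n=uv$, where $u\leq N^{1/2}$ has a coefficient $O(\cL)$, and $v$ has the coefficient $1$ or $\log v$. Given $d,c,u$, the variable $v$ lies in at most one class modulo $d$. Its sum is therefore $\ll\cL\min\{N/(du),\|\alpha du\|^{-1}\}$, and (\ref{Vin}) with $x=du\leq N^{1-2\delta}$ suffices.

In the type II sums $n=uv$ with $u\sim U$, $v\sim V$, $UV\asymp N$ and coefficients $x_u,y_v\ll\cL$. By symmetry we may assume $N^{1/4}\ll V\leq U$. Factor each $d\in\cD$ as $rs$. If $d\leq VN^{-\delta}$, take $r=d$. Otherwise take a divisor $r\in(VN^{-2\delta},VN^{-\delta}]$, which exists since $d$ has no prime factor above $N^\delta$. In both cases
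\begin{equation}\label{rs}
r\leq VN^{-\delta},\qquad rs^2\ll UN^{-\delta}.
\end{equation}
The moduli with $r\sim R$ and $s\sim S$ contribute
$$
\Sigma=\sum_{r\sim R}\sum_{c\in\cR(r)}\sum_{u\sim U}x_u\sum_{\substack{s\sim S\\ (s,r)=1}}\sum_{c'\in\cR(s)}\gamma_{r,c,s,c'}\sum_{\substack{v\sim V,\ uv\in\cI\\ uv\equiv c\pmod r\\ uv\equiv c'\pmod s}}y_ve(\alpha uv),
$$
where $r,s$ are squarefree and $|\gamma_{r,c,s,c'}|\leq\tau(rs)^2$. Apply the Cauchy--Schwarz inequality in $(r,c,u)$, expand the square, and sum over $u$ first. This sum is empty unless $v_1\equiv v_2\pmod r$. When it is not empty, $u$ runs over one class modulo $r[s_1,s_2]\ll U$ in an interval. Hence
\begin{align*}
|\Sigma|^2\ll RU\cL^{O(1)}&\sum_{r\sim R}\sum_{s_1,s_2\sim S}\tau(rs_1s_2)^{O(1)}\\
&\times\sum_{\substack{v_1,v_2\sim V\\ v_1\equiv v_2\pmod r}}\min\Big\{\frac U{r[s_1,s_2]},\frac1{\|\alpha(v_1-v_2)r[s_1,s_2]\|}\Big\}.
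\end{align*}
The terms $v_1=v_2$ give $RU^2V\cL^{O(1)}\ll N^{2-\delta}\cL^{O(1)}$. In the others write $|v_1-v_2|=rl$ and $t=l[s_1,s_2]$. Then $U/(r[s_1,s_2])\ll N/(R^2t)$, and $R^2t\ll N^{1-\delta}$ by (\ref{rs}). In the notation of Lemma \ref{quad}, the Cauchy--Schwarz inequality shows that the terms $t\sim M$ contribute
$$
\ll RUV\cL^{O(1)}Z(RM\Theta)^{1/2}\ll N^2\cL^{O(1)-E/32}.
$$
Summing over the dyadic ranges completes the proof.
\end{proof}

For the major arcs we need an Euler product. Fourier inversion of $e^{t_1+\cdots+t_k}F(t)$ gives $F(t)=\int_{\R^k}\Phi(\xi)\prod_je^{-(1+\sqrt{-1}\xi_j)t_j}d\xi$, with $\Phi$ rapidly decreasing. Put $z_j=(1+\sqrt{-1}\xi_j)/\cL$, and define $z_j'$ from $\xi'$ in the same way. Only $d_j\mid P(N)$ occur in $\Omega_n$, so
\begin{equation}\label{Euler}
\Omega_n=\iint\Phi(\xi)\Phi(\xi')\prod_{w<p\leq N}\chi_p(n)\,d\xi\,d\xi',
\end{equation}
where
$$
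\chi_p(n)=\prod_{j:\ p\mid n+h_j}(1-p^{-z_j})(1-p^{-z_j'}).
$$
Let $X=2+|\xi|+|\xi'|$. For $p>w$ the function $\chi_p$ equals $1$ outside $k$ distinct classes, and on these classes $|\chi_p|\leq\min\{2,X\log p/\cL\}^2$. Let $a_{p,0}$ be the mean of $|\chi_p|$ modulo $p$. For $i\geq1$ let $a_{p,i}$ be its mean over the classes with $p\nmid n+h_i$. Then
$$
a_{p,i}=1-\frac{k-\1_{i\geq1}}{p}+O\Big(\frac{\min\{1,X\log p/\cL\}^2}{p}+\frac1{p^2}\Big).
$$
The error terms sum to $O(\log X)$ over $p\leq N$. With $c_0=B^k/I$ and $c_i=B^{k-1}/J_i$, Mertens' theorem yields
\begin{equation}\label{abs}
c_i\prod_{w<p\leq N}a_{p,i}\ll X^{O(1)}\qquad(0\leq i\leq k).
\end{equation}

\begin{proof}[Proof of Proposition \ref{Fourier}]
Expand the square in $\Omega_n$, with variables $d_j,d_j'$. If $i\geq1$, only $d_i=d_i'=1$ contribute to $\nu_i$. Each nonempty term restricts $n\in\cP_b$ to one class modulo $d=W\prod_j[d_j,d_j']\in\cD$.

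Suppose that $\alpha$ is minor. Then (\ref{Vin}) shows that $\E_b\,\nu_0(n)e(\alpha n)$ and $\E_b\,e(\alpha n)$ are $o(1)$. For $i\geq1$ apply Lemma \ref{minor} to the variable $n+h_i$, with $\cR(p)=\{b+h_i\}$ for $p\leq w$ and $\cR(p)=\{h_i-h_j:\,j\neq i\}$ for $p>w$. Each pair $(d,c)$ comes from at most $\tau(d)^2$ terms, so $\E_b\,\nu_i(n)e(\alpha n)=o(1)$. This fixes $E$.

If $\alpha$ is not minor, Dirichlet's theorem gives $\alpha=a/q+\beta$ with $(a,q)=1$, $q\leq\cL^E$ and $|\beta|\leq\cL^E/N$. Let $x$ be uniformly distributed on the classes modulo $qP(N)$ which satisfy $x\equiv b\pmod W$ and, if $i\geq1$, $(x+h_i,P(N))=1$. Split each class modulo $d$ into classes modulo $[d,q]\leq N^{1/2-\delta}$. By partial summation and the Bombieri--Vinogradov theorem (or by direct counting if $i=0$),
\begin{equation}\label{major}
\E_b\,\nu_i(n)e(\alpha n)=c_i\,\E_x\big(\Omega_xe(ax/q)\big)\cdot\frac1N\sum_{n\sim N}e(\beta n)+o(1).
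\end{equation}
The case $\alpha=0$ and (\ref{mean}) show that $c_i\E_x\Omega_x=1+o(1)$. If $q\mid W$, then $e(ax/q)=e(ab/q)$, so (\ref{major}) equals $\E_b\,e(\alpha n)+o(1)$.

If $q\nmid W$, then $\|W\alpha\|\geq1/(2q)$ and $\E_b\,e(\alpha n)=o(1)$. When $q$ is not squarefree, the mean over $x$ in (\ref{major}) vanishes, as we see by translating $x$ by $P(N)$. Otherwise $q$ has a prime factor $p'>w$. Insert (\ref{Euler}). The mean over $x$ then factors over the primes. The factor at $p>w$ has modulus at most $a_{p,i}$, and the factor at $p'$ is $O(1/p')=O(a_{p',i}/w)$. By (\ref{abs}), the main term of (\ref{major}) is $O(1/w)$.
\end{proof}

\section{Gowers uniformity of Maynard's weights}

Let $f$ be a real function on a finite arithmetic progression $\cP$. The Gowers norm is defined by letting $\|f\|_{U^s(\cP)}^{2^s}$ be the average of $\prod_{\omega\in\{0,1\}^s}f(n+\omega\cdot t)$ over the $(n,t)\in\Z\times\Z^s$ for which all vertices $n+\omega\cdot t$ lie in $\cP$.

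\begin{proposition}\label{Gowers}
If $s\geq2$ and $\vartheta=4^{-s-2}$, then $\|\nu_i-1\|_{U^s(\cP_b)}=o(1)$ for $0\leq i\leq k$.
\end{proposition}

It matters that $\vartheta$ does not depend on $k$. Let $G/\Gamma$ be a nilmanifold with a fixed smooth metric, where $G$ is connected and simply connected. A {\it nilsequence on} $G/\Gamma$ will mean a sequence $\psi(n)=\Psi(g^nx)$, where $g\in G$, $x\in G/\Gamma$, $|\Psi|\leq1$ and $\Psi$ is $1$-Lipschitz. We quote two results. The first is the relative form, due to Dodos and Kanellopoulos \cite[Theorem 5.1]{DK}, of the inverse theorem of Green, Tao and Ziegler \cite{GTZ}.

\begin{lemma}\label{inverse}
Let $s\geq2$ and $N\to\infty$. Let $f$ and $\nu\geq0$ be real functions on $[N]=\{1,\ldots,N\}$, depending on $N$, with $|f|\ll\nu$ and $\|\nu-1\|_{U^{2s}([N])}=o(1)$. Suppose that $\sum_{n\leq N}f(n)\psi(n)=o(N)$ uniformly over the nilsequences on each fixed nilmanifold. Then $\|f\|_{U^s([N])}=o(1)$.
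\end{lemma}

The second is the Bombieri--Vinogradov theorem of Shao and Ter\"av\"ainen. Put $\varpi_y(n)=\frac{P(y)}{\phi(P(y))}\1_{(n,P(y))=1}$.

\begin{lemma}\label{BVnil}
Given $C_0\geq1$ and $G/\Gamma$, there is $C\geq1$ such that, with $y=(\log3N)^C$,
$$
\sum_{d\leq N^{1/5}}\max_{(c,d)=1}\sup_{\psi,\cI}\bigg|\sum_{\substack{n\in\cI\\ n\equiv c\pmod d}}(\varpi(n)-\varpi_y(n))\psi(n)\bigg|\ll N\cL^{-C_0}.
$$
Here $\psi$ runs over the nilsequences on $G/\Gamma$, and $\cI$ over the subintervals of $[1,3N]$.
\end{lemma}
\begin{proof}
Theorem 1.3 of \cite{ST} is this statement with $\cI=[1,3N]$, with the von Mangoldt function for $\varpi$, and with $\varpi_y$ multiplied by $\prod_{p\mid d,\,p>y}(1-1/p)^{-1}=1+O(\cL/y)$. Apply it on $G/\Gamma\times\R/\Z$ with the exponent $C_0+4$. Expanding $\1_\cI$ in the functions $e(\beta n)$ loses a factor $O(\cL)$, and prime powers are negligible. The factor $1+O(\cL/y)$ is harmless because necessarily $y\gg\cL^{C_0+4}$. Indeed, for a prime $p\in(y,2y]$, the term with $d=1$ and $\psi(n)$ proportional to $e(n/p)$ has size $\asymp N/y$ by the Siegel--Walfisz theorem.
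\end{proof}

\begin{proof}[Proof of Proposition \ref{Gowers}]
Let $y=(\log 3N)^C$ with $C\geq1$ fixed. Put $\tilde\nu_0=\nu_0$. For $i\geq1$, let $\tilde\nu_i\geq0$ be obtained from $\nu_i$ by imposing $d_i=1$ in $\Omega_n$ and then replacing $\varpi$ by $\varpi_y$. On $\cP_b$ we have
\begin{equation}\label{model}
\tilde\nu_i(n)=c_i\iint\Phi(\xi)\Phi(\xi')\prod_{w<p\leq N}\tilde\chi_p(n)\,d\xi\,d\xi'.
\end{equation}
Here $\tilde\chi_p=\chi_p$ if $i=0$. If $i\geq1$, we omit $j=i$ from $\chi_p$ and, for $p\leq y$, multiply by $\frac p{p-1}\1_{p\nmid n+h_i}$. The mean of $|\tilde\chi_p|$ is $a_{p,i}+O(p^{-2})$.

The following linear forms estimate is in the manner of Green and Tao \cite[Appendix D]{GT}. Let $0\leq s'\leq2s$ and $S\subseteq\{0,1\}^{s'}$. We claim that the average of $\prod_{\omega\in S}\tilde\nu_i(n+\omega\cdot t)$ over the cubes in $\cP_b$ differs by $o(1)$ from the {\it complete} average. By this we mean the average over $(n,t)$ modulo $P(N)$ with $n\equiv b$ and $t\equiv0\pmod W$.

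To see this, write $\1_{(n+h_i,P(y))=1}=\sum_{l\mid(n+h_i,P(y))}\mu(l)$ when $i\geq1$, and drop the terms $l>N^\vartheta$. Nothing changes unless $(v+h_i,P(y))>N^\vartheta$ at some vertex $v$. In either average this event has probability
$$
\ll W\sum_{l\mid P(y),\ l>N^\vartheta}\frac1l\leq WN^{-\vartheta/(2C)}\prod_{p\leq y}(1+p^{1/(2C)-1})\ll N^{-\vartheta/(3C)}.
$$
With or without truncation, the weight at $v$ is $\ll\cL^{O(1)}\prod_j\tau((v+h_j,P(N)))^2$, whose fixed moments are $N^{o(1)}$ in both averages. So the truncation costs $o(1)$. The truncated weight is a combination of at most $N^{3\vartheta+o(1)}$ indicators of classes with moduli at most $N^{3\vartheta}$, with coefficients $\ll\cL^{O(1)}$. The cubes in $\cP_b$ correspond to the lattice points of a convex body of size $\asymp N/W$. Hence a system of congruences modulo $d$ has the same probability in the two averages up to $O(dW/N)$. The total error is $N^{6\vartheta4^s-1+o(1)}=o(1)$, and the claim follows.

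Insert (\ref{model}) into the complete average, which then factors over the primes. The function $\tilde\chi_p$ is bounded, and outside $k$ classes it equals a constant $1+O(1/p)$. Modulo $p>w$ the vertices are uniformly distributed and pairwise independent. Therefore
$$
\E\prod_{\omega\in S}\tilde\chi_p(n+\omega\cdot t)=(1+O(p^{-2}))(\E\,\tilde\chi_p)^{|S|},
$$
uniformly in all the variables $\xi,\xi'$. Multiply over $p$ and integrate, using (\ref{abs}) for the error. The complete average is the $|S|$-th power of the complete mean of $\tilde\nu_i$, up to $O(1/w)$. That mean is bounded, and it equals $\E_b\tilde\nu_i+o(1)$ by the claim with $s'=0$. Expanding the Gowers norm, we find
\begin{equation}\label{modelU}
\|\tilde\nu_i-\E_b\tilde\nu_i\|_{U^{s'}(\cP_b)}=o(1)\qquad(2\leq s'\leq2s).
\end{equation}
Changing $C$ multiplies each $\E\,\tilde\chi_p$ by $1+O(p^{-2})$, so it changes $\E_b\tilde\nu_i$ by $o(1)$.

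Fix a nilmanifold, and take $C$ from Lemma \ref{BVnil} with $C_0$ large. Expand the square and remove the divisor weights by the Cauchy--Schwarz inequality. Lemma \ref{BVnil} then gives
\begin{equation}\label{orth}
\E_b(\nu_i-\tilde\nu_i)\psi=o(1)
\end{equation}
uniformly over the nilsequences on this nilmanifold. With $\psi=1$ and (\ref{mean}) we get $\E_b\tilde\nu_i=1+o(1)$, for this $C$ and hence for every $C$. In particular (\ref{modelU}) settles the case $i=0$.

Let $i\geq1$, and suppose that $\|\nu_i-1\|_{U^s(\cP_b)}\geq\kappa>0$ along a sequence of $N$ and $b$. For any fixed $C$, the function $f=\nu_i-\tilde\nu_i$ then has norm at least $\kappa-o(1)$. Also $|f|\ll(\nu_0+\tilde\nu_i)/2$, with a constant independent of $C$, and this majorant is within $o(1)$ of $1$ in $U^{2s}$. In \cite[Theorem 5.1]{DK}, the nilmanifolds needed to rule out a norm of at least $\kappa/2$ in Lemma \ref{inverse} form a finite list, which depends only on $s$, $\kappa$ and the constant in $|f|\ll\nu$. Choose $C$ for the product of these nilmanifolds. Since elements of $G$ have $W$-th roots, a nilsequence in the index of the progression $\cP_b$ is also a nilsequence in $n$. So (\ref{orth}) gives a contradiction.
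\end{proof}

\section{Reducing to integers free of small prime factors}

For $D\geq1$ let $\cC_D$ be the set of all sequences
$$
a(n)=\int f_0\prod_{j=1}^Df_j\circ\big(S_{j1}^{n}S_{j2}^{n^2}\cdots S_{jD}^{n^D}\big)\,d\mu\qquad(n\in\Z),
$$
where the $S_{jl}$ are commuting invertible measure-preserving transformations of a probability space, and the $f_j$ take values in $[-1,1]$. This set is closed under the substitutions $n\mapsto qn+b$ and, by taking product systems, under multiplication. Let $\cA_D$ be the uniform closure of its real linear span. It is a shift-invariant algebra containing the constants. By the Weierstrass theorem it contains every continuous function of each of its elements. If $a\in\cA_D$ and $\theta$ is periodic, the mean
$$
\M(\theta a)=\lim_{N\to\infty}\frac1N\sum_{n\leq N}\theta(n)a(n)
$$
exists by Walsh's theorem \cite{Wa}, or by von Neumann's theorem if $D=1$.

Put $u_z(n)=\1_{(n,P(z))=1}$. For a finite set $\cK\subseteq\Z$ and $z'\geq z$, let $\sigma_\cK^{z,z'}$ be the indicator of
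$$
\{n:\ p\nmid n+h\text{ for all }h\in\cK\text{ and all primes }p\in(z,z']\},
$$
normalized to have mean $1$. We use it only when this set is nonempty.

\begin{proposition}\label{reduce}
For $D,m\geq1$ there is an integer $k=k(D,m)\geq2$, satisfying $k(1,m)\ll_\eta e^{(4+\eta)m}$ and $k(D,m)\leq e^{O_D(m)}$, with the following property. Let $g\in\cA_D$ with $0\leq g\leq1$, let $H\in\N$ and let $z\geq2H^2$. Suppose that
\begin{equation}\label{hyp}
\M(\sigma_\cK^{z,z'}u_zg)\geq k/H
\end{equation}
for all $z'\geq z$ and all sets $\cK$ of $H$ consecutive integers. Then for all large $N$ there are consecutive primes $p_0<\cdots<p_m$ in $[N,3N]$ with $p_m-p_0<H$ and $g(p_i)>0$ for every $i$.
\end{proposition}

\begin{lemma}\label{anti}
There is $s=s(D)\geq2$ with the following property. Let $\cP$ be a progression with $|\cP|\to\infty$, and let $f:\cP\to\R$ satisfy $\max|f|\leq|\cP|^{o(1)}$. Then, uniformly for $a\in\cC_D$,
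$$
\frac1{|\cP|}\sum_{n\in\cP}f(n)a(n)\ll_D\|f\|_{U^s(\cP)}+o(1).
$$
\end{lemma}
\begin{proof}
For the initial segments of a single sequence $f$ this is \cite[Lemma 3.5]{FHK}, which is uniform in the system. In general, an affine substitution moves $\cP$ to $(|\cP|,2|\cP|]$, and a sufficiently sparse sequence of counterexamples could be joined into a single sequence.
\end{proof}

\begin{lemma}\label{tail}
Let $a\in\cC_D$ and $z'\geq z\geq2|\cK|^2$, and let $\theta\geq0$ have period $P(z)$. Then
$$
|\M(\theta\sigma_\cK^{z,z'}a)-\M(\theta a)|\ll_D(|\cK|^2/z)^{2^{-s}}\M(\theta).
$$
Up to $o(1)$, the same bound holds for the averages over $n\sim N$ when $z'=\log\log\log N$.
\end{lemma}
\begin{proof}
We may assume that $\theta$ is the indicator of one class modulo $P(z)$. Let $\cP$ be the part of this class in the range of averaging. In both cases $P(z')\leq|\cP|^{o(1)}$, so averages over the cubes in $\cP$ agree with complete averages up to $o(1)$. Let $S\subseteq\{0,1\}^s$ and $p\in(z,z']$, and suppose that $\cK$ occupies $k_p$ classes modulo $p$. By pairwise independence, the vertices indexed by $S$ all avoid $-\cK$ modulo $p$ with probability
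$$
1-|S|k_p/p+O(|\cK|^2/p^2)=(1-k_p/p)^{|S|}\big(1+O(|\cK|^2/p^2)\big).
$$
So the average of $\prod_{\omega\in S}\sigma_\cK^{z,z'}(n+\omega\cdot t)$ is $1+O(|\cK|^2/z)+o(1)$. It follows that $\|\sigma_\cK^{z,z'}-1\|_{U^s(\cP)}^{2^s}\ll|\cK|^2/z+o(1)$. Now apply Lemma \ref{anti}.
\end{proof}

Since $\M(\theta\sigma_\cK^{z,z'})=\M(\theta)$, uniform approximation extends Lemma \ref{tail} to each fixed $a\in\cA_D$, with a factor tending to $0$ as $z\to\infty$ in place of $(|\cK|^2/z)^{2^{-s}}$. Taking $\theta=\sigma_\cH^{1,z}$, we see that for admissible $\cH$ and $G\in\cA_D$ the limits
\begin{equation}\label{MH}
\M_\cH(G):=\lim_{z\to\infty}\M(\sigma_\cH^{1,z}G)=\lim_{N\to\infty}\frac1{|\fB|}\sum_{b\in\fB}\E_b\,G
\end{equation}
exist and agree.

\begin{proof}[Proof of Proposition \ref{reduce}]
Let $k\geq2$ be the least integer for which some $F$ as in Section 2 has $J_1+\cdots+J_k>mI$. Here any $\vartheta<1/4$ is allowed if $D=1$, while $\vartheta=4^{-s(D)-2}$ if $D\geq2$. Lemma \ref{chooseF} gives the stated bounds for $k$.

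We first choose the tuple. Let $\cK=\{1,\ldots,H\}$. For $\cH\subseteq\cK$ with $|\cH|=k$, put
$$
G_\cH(n)=\prod_{h\in\cH}g(n+h),\qquad \theta_\cH(n)=\sigma_\cK^{z,z'}(n)\prod_{h\in\cH}u_z(n+h).
$$
Then $G_\cH\in\cA_D$, and $\theta_\cH$ has period $P(z')$ and mean at most $1$. By Lemma \ref{tail} we can fix $z'$ so large that
\begin{equation}\label{stable}
|\M(\theta_\cH\sigma_\cH^{z',z''}G_\cH)-\M(\theta_\cH G_\cH)|\leq2^{-H-1}
\end{equation}
for all these $\cH$ and all $z''\geq z'$. For $x_1,\ldots,x_H\in[0,1]$ we have
$$
\sum_{h\in\cK}x_h\leq k-1+\sum_{|\cH|=k}\prod_{h\in\cH}x_h.
$$
Indeed, both sides are affine in each variable, and at the vertices of the cube the inequality reads $l\leq k-1+\binom lk$. Take $x_h=u_z(n+h)g(n+h)$, multiply by $\sigma_\cK^{z,z'}(n)$ and average. By (\ref{hyp}) for the sets $\cK-h$, the left side has mean at least $k$. So some $\cH$ has $\M(\theta_\cH G_\cH)\geq2^{-H}$. This $\cH$ is admissible, because $\theta_\cH\neq0$ and $z\geq k$. Moreover $\theta_\cH\leq P(z')\sigma_\cH^{1,z'}$. Letting $z''\to\infty$ in (\ref{stable}), we get $\M_\cH(G)>0$ for $G=G_\cH$.

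Now we sift this tuple. We have
\begin{equation}\label{equi}
\E_b\,\nu_iG=\E_b\,G+o(1)\qquad(0\leq i\leq k).
\end{equation}
By (\ref{mean}) it is enough to check this for elements of $\cC_D$ in place of $G$. For $D\geq2$ it follows from Proposition \ref{Gowers} and Lemma \ref{anti}. An element of $\cC_1$ has the form $\int_0^1e(n\alpha)d\upsilon(\alpha)$ with a finite complex measure $\upsilon$, so for $D=1$ it follows from Proposition \ref{Fourier}.

Let $\fB'$ be the set of $b\in\fB$ with $(b+h,W)>1$ for every $h\in\cK\setminus\cH$. Then
$|\fB\setminus\fB'|/|\fB|\leq H\prod_{H<p\leq w}(1-1/p)=o(1)$.
By (\ref{MH}) and (\ref{equi}),
$$
\frac{B^k}{\cL|\fB|}\sum_{b\in\fB'}\E_b\,G(n)\Omega_n\Big(\sum_{i=1}^k\varpi(n+h_i)-m\log3N\Big)
$$
tends to $(J_1+\cdots+J_k-mI)\M_\cH(G)>0$. Hence for large $N$ there are $b\in\fB'$ and $n\in\cP_b$ such that $G(n)>0$ and at least $m+1$ of the numbers $n+h_i$ are prime. The function $g$ is positive at all of them. The other integers in $n+\cK$ are composite, so these primes are consecutive.
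\end{proof}

\section{The proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proposition}\label{weight}
Let $t\geq2$ be an integer and $z\geq4t$. There is a function $\theta\geq0$ of period $P(z)$ and mean $1$, with nonnegative Fourier coefficients, such that $\theta(n)=0$ unless $(n+1,P(z))=1$, and
$$
\M(\theta^t)^{1/(t-1)}\leq(\log z)^{C_12^t}.
$$
Here $C_1$ is an absolute constant.
\end{proposition}

The idea of removing both classes $\pm1$ and compensating at $0$ appears in Green's work \cite{Gr} on S\'ark\"ozy's theorem. Doing exactly this gives a local factor with maximum $3$. A shifted Fej\'er kernel brings the maximum close to $2$.

\begin{proof}
Let $\theta=\prod_{p\leq z}\theta_p$. For $p\leq4t$ put $\theta_p(n)=p\1_{p\mid n}$. For $p>4t$ put
$$
\theta_p(n)=\begin{cases}1+(-1)^y\dfrac{2t-|y|}{2t-1},&\text{if }n\equiv y\pmod p\text{ with }|y|<2t,\\[1ex] 1,&\text{otherwise}.\end{cases}
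$$
In both cases $\theta_p\geq0$ and $\theta_p(-1)=0$. For $p>4t$,
$$
\frac1p\sum_{n=1}^p\theta_p(n)e\Big(\frac{an}p\Big)=\1_{p\mid a}+\frac1{p(2t-1)}\bigg|\sum_{l=0}^{2t-1}(-1)^le\Big(\frac{al}p\Big)\bigg|^2.
$$
This is nonnegative, and it equals $1$ when $p\mid a$. For $p\leq4t$ all Fourier coefficients are $1$. The Chinese remainder theorem gives every assertion but the last.

For $p>4t$ we have $\theta_p^t\leq(2+\frac1{2t-1})^t\leq2^{t+1}$, so $\M(\theta_p^t)\leq1+t2^{t+3}/p$. For $p\leq4t$ we have $\M(\theta_p^t)=p^{t-1}$. Hence
$$
\M(\theta^t)^{1/(t-1)}\leq P(4t)\exp\Big(2^{t+4}\sum_{p\leq z}\frac1p\Big).
$$
Since $P(4t)\leq4^{4t}$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Extending the stationary process $\1_A\circ T^n$ to negative times, we may assume that $T$ is invertible. Put $v=\mu(A)(1-\mu(A))$. We shall use only $v+\epsilon\leq\epsilon L$, so we may enlarge $L$ and assume that it is large in terms of $\eta$. By the spectral theorem,
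$$
c(n):=\mu(A\cap T^{-n}A)-\mu(A)^2=\int_0^1e(n\alpha)\,d\upsilon(\alpha),
$$
where $\upsilon$ is a nonnegative measure of mass $v$. We have $c\in\cC_1$, so
$$
g(n)=\frac{\max\{0,\,c(n-1)+\epsilon\}}{\epsilon L}
$$
belongs to $\cA_1$. It takes values in $[0,1]$, and every prime with $g(p)>0$ lies in $\Lambda_{A,\epsilon}$.

Let $k=k(1,m)$, and let $t$ be the largest integer with $2^t\leq\log L/(\log\log L)^3$. Put
$$
z=\exp\big(\log^2(kL)\big),\qquad H=\big\lceil k(2L)^{t/(t-1)}(\log z)^{C_12^t}\big\rceil.
$$
Then $H\geq L$ and $\log H\ll\log(kL)\log\log(kL)$, so $z\geq3H^2$. We verify (\ref{hyp}). Let $\sigma=\sigma_\cK^{z,z'}$ with $|\cK|=H$, and let $\theta^*(n)=\theta(n-1)$ with $\theta$ from Proposition \ref{weight}.

The Fourier coefficients of $\theta$ are nonnegative, so $\M(\theta^*(n)c(n-1))\geq0$. The local factors of $\theta^*$ and $\sigma$ are nonnegative with mean $1$, so their Fourier coefficients have modulus at most $1$. At nonzero frequencies, those of the factor of $\sigma$ at $p$ have modulus at most $H/(p-H)$. Hence, for every $\alpha$,
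$$
\big|\M\big(\theta^*(n)(\sigma(n)-1)e(n\alpha)\big)\big|\leq\frac H{z-H}\leq\frac1{2L}.
$$
Integrating against $\upsilon$ and using $\M(\theta^*\sigma)=1$, we obtain
$$
\epsilon L\,\M(\theta^*\sigma g)\geq\M\big(\theta^*(n)\sigma(n)(c(n-1)+\epsilon)\big)\geq\epsilon-\frac v{2L}\geq\frac\epsilon2.
$$
Now $\theta^*=\theta^*u_z$, and $\M(\sigma(\theta^*)^t)=\M(\theta^t)$ because the periods are coprime. Since $0\leq g\leq1$, H\"older's inequality gives
$$
\frac1{2L}\leq\M(\theta^t)^{1/t}\,\M(\sigma u_zg)^{1-1/t}.
$$
By Proposition \ref{weight} and the choice of $H$, this is $\M(\sigma u_zg)\geq k/H$. So Proposition \ref{reduce} provides the required primes, with $p_m-p_0<H$.

It remains to estimate $H$. As $t\log 2=(1+o(1))\log\log L$, we have
$$
(2L)^{t/(t-1)}=L^{1+\frac{\log2+o(1)}{\log\log L}}\qquad(L\to\infty).
$$
If $\log k\leq\log^2L$, then $2^t\log\log z\ll\log L/(\log\log L)^2$. Otherwise $2^t\log\log z\ll\sqrt{\log k}\,\log\log k$. In both cases $H\ll_\eta k^{1+\eta}L^{1+(\log2+\eta)/\log\log L}$. After renaming $\eta$, this is (\ref{gap}).
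\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The quantity $\mu(A\cap T^{-n}A)-\mu(A)^2$ is unchanged when $A$ is replaced by its complement. So we may assume $\delta\leq1/2$.

Let $Q_r$ be the product of the first $r$ primes, and put $\beta_r=\binom r{\lfloor r/2\rfloor}/Q_r$. Then $\log(1/\beta_r)=(1+o(1))r\log r$ and $\beta_r/\beta_{r+1}\ll r^2$. Take the largest $r$ with $\beta_r\geq100/L$, and write $Q=Q_r$, $\beta=\beta_r$. We get $r=(1+o(1))\log L/\log\log L$ and $\beta\ll r^2/L$. Thus $\beta\leq1/3$, and
$$
Q\geq\frac{2^r}{(r+1)\beta}\gg\frac{2^rL}{r^3},
$$
which gives the required bound for $Q$.

Let $\cS\subseteq\Z/Q\Z$ consist of the classes which are $1$ modulo exactly $\lfloor r/2\rfloor$ of the $r$ primes, and $0$ modulo the others. It has density $\beta$. For distinct $x,x'\in\cS$ we have $x\equiv1$ and $x'\equiv0$ modulo one of these primes, so $(x'-x+1,Q)>1$. Let $p\nmid Q$ be a prime with $p\not\equiv1\pmod Q$, and put $n=p-1$. Then $\cS\cap(\cS-n)=\emptyset$.

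Let $J\geq1$ be minimal with $\delta_0:=1-(1-\beta)^J\geq\delta$. Consider the rotation by $(1,\ldots,1)$ on $(\Z/Q\Z)^J$, and let $A_0$ be the set of points with some coordinate in $\cS$. Its measure is $\delta_0\leq J\beta$. Take the product of this system with the Bernoulli shift on $[0,1]^\Z$, and put $A=A_0\times\{y:\,y_0\leq\delta/\delta_0\}$. Then $\mu(A)=\delta$. Computing with the complement of $A_0$, we find
\begin{align*}
\delta^2-\mu(A\cap T^{-n}A)&=\frac{\delta^2}{\delta_0^2}\big((1-\beta)^{2J}-(1-2\beta)^J\big)\\
&\geq\frac{\delta^2}{\delta_0^2}J\beta^2(1-2\beta)^{J-1}\geq\frac{\delta^2(1-2\beta)^{J-1}}J.
\end{align*}
If $J=1$, the right side is $\delta^2>\epsilon$. If $J\geq2$, then $(1-\beta)^{J-1}>1-\delta\geq1/2$. It follows that $J\leq4\delta/\beta$ and $(1-2\beta)^{J-1}\geq(1-\beta)^{3(J-1)}\geq1/8$. The right side is then at least $\delta\beta/32\geq3\delta/L>\epsilon$. In both cases $p\notin\Lambda_{A,\epsilon}$.
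\end{proof}

\section{The proof of Theorem \ref{T3}}

\begin{proposition}\label{crit}
Given $D\geq1$ and $\epsilon,\rho>0$, there is $z=z(D,\epsilon,\rho)$ with the following property. Let $a\in\cC_D$ and $c\in\R$, and suppose that
$\{n\in\N:\,a(P(z)n)\geq c+\epsilon\}$
has upper density at least $\rho$. Then for every $m$ and all large $N$ there are consecutive primes $p_0<\cdots<p_m$ in $[N,3N]$ with $a(p_i-1)>c$ for every $i$, and
$$
p_m-p_0\ll_{D,\epsilon,\rho}k\log k,\qquad k=k(D,m).
$$
\end{proposition}
\begin{proof}
Let $\Psi(x)=\min\{1,\max\{0,x-c\}/\epsilon\}$ and $g(n)=\Psi(a(n-1))$. On $[-1,1]$, the function $\Psi$ is within $\rho/16$ of a polynomial whose degree and coefficients are $O_{\epsilon,\rho}(1)$. The powers of $a(n-1)$ lie in $\cC_D$. By Lemma \ref{tail} there is therefore $z=z(D,\epsilon,\rho)\geq2$ such that
\begin{equation}\label{quarter}
|\M(\theta\sigma_\cK^{z_1,z'}g)-\M(\theta g)|\leq\rho/4
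\end{equation}
whenever $z'\geq z_1\geq z|\cK|^2$ and $\theta\geq0$ has period $P(z_1)$ and mean $1$.

For $\theta_0(n)=P(z)\1_{n\equiv1\pmod{P(z)}}$, the hypothesis gives $\M(\theta_0g)\geq\rho$. Let $z_1=zH^2$ and $\theta_1=\theta_0\sigma_{\{0\}}^{z,z_1}$. Two applications of (\ref{quarter}) show that $\M(\theta_1\sigma_\cK^{z_1,z'}g)\geq\rho/2$ when $|\cK|=H$. By Mertens' theorem $\theta_1\ll P(z)(\log z_1)u_{z_1}$, so
$$
\M(\sigma_\cK^{z_1,z'}u_{z_1}g)\gg\frac\rho{P(z)\log(zH^2)}.
$$
Thus (\ref{hyp}) holds, with $z_1$ for $z$, for some $H\ll_{D,\epsilon,\rho}k\log k$. Apply Proposition \ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
The sequence $a(n)=\mu(A\cap\bigcap_lT_l^{-q_l(n)}A)$ lies in $\cC_D$, where $D$ depends only on the polynomials. By the uniform polynomial Szemer\'edi theorem \cite[Corollary 4.2]{FHK}, there is $c_0>0$, depending only on $\mu(A)$ and the polynomials, such that $\M(a(Vn))\geq c_0$ for every $V\in\N$. So $a(Vn)\geq c_0/2$ on a set of upper density at least $c_0/2$. Apply Proposition \ref{crit} with $c=\epsilon=c_0/4$ and $\rho=c_0/2$.
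\end{proof}

For part (i) we need a density $\rho$ which is known before the modulus $P(z)$ is chosen. The next lemma provides it. Its proof is Green and Tao's proof of their theorem on popular differences \cite[Theorem 1.12]{GT2}, with a divisibility condition added.

\begin{lemma}\label{popular}
Let $j\in\{2,3\}$, $0<\epsilon<1$ and $V:\N\to\N$. There is $K_0$ such that the following holds for all large $N$. Let $f:[N]\to[0,1]$ have mean $\alpha$, and extend it by zero. Then there are an integer $K\leq K_0$ and $N'\in[N/K_0,N]$ such that
\begin{equation}\label{pop}
\frac1N\sum_nf(n)f(n+d)\cdots f(n+jd)\geq\alpha^{j+1}-\epsilon
\end{equation}
for a proportion at least $1/K$ of the multiples $d$ of $V(K)$ in $[1,N']$.
\end{lemma}
\begin{proof}
Let $\kappa$ be a small absolute multiple of $\epsilon$, and let $\cF$ be a rapidly increasing function depending on $\epsilon$ and $V$. The arithmetic regularity lemma \cite[Theorem 1.2]{GT2} gives $M\ll_{\kappa,\cF}1$ and a decomposition $f=f_1+f_2+f_3$. Here $f_1$ and $f_1+f_2$ take values in $[0,1]$, the mean square of $f_2$ is at most $\kappa^2$, $\|f_3\|_{U^3([N])}\leq1/\cF(M)$, and
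$$
f_1(n)=\Psi(\gamma(n)\Gamma,\ n\bmod q,\ n/N).
$$
In this formula $q\leq M$, the nilmanifold $G/\Gamma$ has complexity at most $M$ and a filtration $G\supseteq G_2\supseteq\{1\}$ of degree at most $2$, the polynomial sequence $\gamma$ is $(\cF(M),N)$-irrational, and $\Psi$ has Lipschitz norm at most $M$. We may assume $0\leq\Psi\leq1$.

Let $Y\subseteq(G/\Gamma)^{j+1}$ be the nilmanifold of the points $(g_0g_1^ig_2^{\binom i2}\Gamma)_{0\leq i\leq j}$ with $g_0,g_1\in G$ and $g_2\in G_2$. The counting lemma \cite[Theorem 1.11]{GT2} says that $(\gamma(n+id)\Gamma)_i$ equidistributes in $Y$ as $(n,d)$ runs over a coset of a lattice in a box inside $[-N,N]^2$. More precisely, sums of a Lipschitz function have error at most $\kappa'N^2$ once $\cF(M)$ and $N$ are large in terms of $\kappa'$, $M$, the index of the lattice and the Lipschitz norm.

Let $\pi$ be the projection from $G/\Gamma$ to the torus $Z=G/G_2\Gamma$. The map $(x_i)\mapsto\pi(x_1)-\pi(x_0)$ fibres $Y$ over $Z$. The fibre over $\pi(g\Gamma)$, with its Haar measure, is the translate of the fibre over $0$ by $(g^i)_i$. Since $G_2$ is central, a random point of the fibre over $0$ is $(y_ix)_i$. Here $x\in G/\Gamma$ and $y_0,y_1,y_2\in G_2/(G_2\cap\Gamma)$ are independent and uniform, and $y_3=y_0y_1^{-3}y_2^3$. For Lipschitz $\Psi_0:G/\Gamma\to[0,1]$, let $\widehat\Psi_x$ be the Fourier transform of $y\mapsto\Psi_0(yx)$. The integral of $\prod_i\Psi_0(x_i)$ over this fibre equals
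$$
\int\widehat\Psi_x(0)^3dx\quad(j=2),\qquad\int\sum_\xi|\widehat\Psi_x(\xi)|^2|\widehat\Psi_x(3\xi)|^2dx\quad(j=3).
$$
In both cases it is at least $(\int\Psi_0)^{j+1}$. There are only finitely many nilmanifolds of complexity at most $M$. So we can choose $\varphi\geq0$ on $Z$, supported near $0$, with integral $1$ and Lipschitz norm at most some $M_1=M_1(M,\kappa)$, such that
\begin{equation}\label{positive}
\int_Y\varphi(\pi(x_1)-\pi(x_0))\prod_{i=0}^j\Psi_0(x_i)\geq\Big(\int\Psi_0\Big)^{j+1}-\kappa
\end{equation}
for all such $\Psi_0$ of Lipschitz norm at most $M$. As in \cite{GT2}, the Lipschitz norm includes the supremum.

Put $K=\lceil MM_1/\kappa\rceil$ and $N'=N/\lceil M/\kappa\rceil$. Let $\cD$ be the set of multiples of $qV(K)$ in $[1,N']$. Note that $K$ and $V(K)$ are determined by $M$ and $\kappa$, so $\cF(M)$ can be taken large in terms of them. There is $\beta\in Z$ with $\pi(\gamma(n+d)\Gamma)-\pi(\gamma(n)\Gamma)=d\beta$. By the counting lemma, $\E_{d\in\cD}\,\varphi(d\beta)=1+O(\kappa)$.

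Cut $[N]$ into intervals of length $N'$, and cut these into classes modulo $q$. Consider a piece outside the last $j$ intervals. For $n$ in this piece and $d\in\cD\cup\{0\}$, we have $f_1(n+id)=\Psi_0(\gamma(n+id)\Gamma)+O(\kappa)$, where $\Psi_0$ is obtained by freezing the last two variables of $\Psi$. By the counting lemma, the mean of $f_1$ on the piece is $\int\Psi_0+O(\kappa)$. Apply the counting lemma and (\ref{positive}) to each piece, and sum using convexity. As $f_1$ has mean $\alpha+O(\kappa)$, we obtain
\begin{equation}\label{weighted}
\E_{d\in\cD}\,\varphi(d\beta)\,\frac1N\sum_n\prod_{i=0}^jf_1(n+id)\geq\alpha^{j+1}-O(\kappa).
\end{equation}

Replacing $f_1$ by $f_1+f_2$ changes the inner average by $O(\kappa)$ for each $d$. Next, the weight $N|\cD|^{-1}\1_\cD(d)\varphi(d\beta)$ on $[-N,N]$ is within $\kappa$, in mean, of a trigonometric polynomial whose coefficients have absolute sum bounded in terms of $M$, $\kappa$ and $V(K)$. We have $e(\xi d)=e(\xi(n+d))e(-\xi n)$, and modulation preserves the $U^3$ norm. So by the generalized von Neumann inequality, the terms containing $f_3$ contribute $O(\kappa)$ if $\cF$ grows fast enough. Hence (\ref{weighted}) holds with $f$ in place of $f_1$.

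Since $\varphi\leq M_1$, it follows that (\ref{pop}) holds for a proportion at least $\epsilon/(4M_1)$ of $\cD$. This is a proportion at least $\epsilon/(8MM_1)\geq1/K$ of the multiples of $V(K)$ in $[1,N']$.
\end{proof}

To pass to ergodic systems we exchange two averages, by a Fubini argument for F\o lner sequences as in \cite{BL}.

\begin{lemma}\label{orbit}
Let $T$ be invertible and ergodic. Put $F_d=\prod_{i=0}^j\1_A\circ T^{id}$ and $a(d)=\int F_d\,d\mu$. Then
$$
\lim_{N\to\infty}\frac1N\sum_{d\leq N}\Big\|\frac1N\sum_{n\leq N}F_d\circ T^n-a(d)\Big\|_{L^2(\mu)}^2=0.
$$
\end{lemma}
\begin{proof}
Let $r(h,d)=\int F_d\cdot F_d\circ T^h\,d\mu-a(d)^2$. Apply Leibman's convergence theorem \cite{Le} to $T$ and to $T\times T$. It shows that the averages of $r$ converge along every F\o lner sequence in $\Z^2$, necessarily to the same limit. By ergodicity, the mean of $r(h,d)$ over $h$ is $0$ for each $d$. Taking boxes that are very long in $h$, we see that the common limit is $0$. Let $\bar r(h)=\bar r(-h)$ be the mean of $r(h,d)$ over $d$. Taking boxes that are very long in $d$, we see that $\bar r$ has mean $0$.

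For fixed $H$, the norm in the lemma is at most $\|H^{-1}\sum_{h\leq H}F_d\circ T^h-a(d)\|_{L^2(\mu)}+2H/N$. So the upper limit in question is at most $H^{-2}\sum_{h,h'\leq H}\bar r(h-h')$, which tends to $0$ as $H\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
We may assume $\epsilon<1$. The sequence $a$ of Lemma \ref{orbit} lies in $\cC_3$. Put $V(K)=P(z(3,\epsilon/2,1/K))$, with $z$ from Proposition \ref{crit}. Take $K_0$ from Lemma \ref{popular} with $\epsilon/4$ in place of $\epsilon$. It depends only on $\epsilon$.

By Lemma \ref{orbit} and the ergodic theorem, we can choose points $x=x_N$ with the following two properties. The function $f(n)=\1_A(T^nx)$ has mean $\mu(A)+o(1)$ on $[N]$. Moreover, $N^{-1}\sum_{n\leq N}F_d(T^nx)=a(d)+o(1)$ for all but $o(N)$ values $d\leq N$. This last average is at least the left side of (\ref{pop}). Lemma \ref{popular} gives the same $K\leq K_0$ for infinitely many $N$. For this $K$, the set
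$$
\{n\in\N:\ a(V(K)n)\geq\mu(A)^{j+1}-\epsilon/2\}
$$
has upper density at least $1/K$. Proposition \ref{crit}, with $c=\mu(A)^{j+1}-\epsilon$, now gives the required primes, with $p_m-p_0\ll_\epsilon k(3,m)\log k(3,m)\leq e^{Cm}$.
\end{proof}

\begin{remark}
We do not claim that the dependence on $m$ is optimal. For the set of all primes, equidistribution beyond the Bombieri--Vinogradov range gives exponents slightly below $4$ (see \cite{Pol,St}), and the prime tuples conjecture predicts the order $m\log m$. Nor have we determined the true dependence on $\epsilon$ in Theorem \ref{T3}(i), where our constant comes from the regularity lemma.
\end{remark}

\end{document}
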